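\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}^2}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\qi}{\mathsf{i}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\FP}{I^{\mathrm{FP}}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Boundary terms and localization in higher derivative supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Equivariant localization writes the bulk action of higher derivative $D=4$, $\mathcal{N}=2$ supergravity as a sum over nuts and bolts plus a boundary integral. It has been conjectured that holographic renormalization removes this integral. We prove the conjecture, for standard $AdS$ falloffs, in Fayet--Iliopoulos gauged supergravity with any number of vector multiplets and any parity-even prepotential involving the Weyl-squared and T-log multiplets. We give the required boundary terms in closed form, to all orders in derivatives, and show that they make the action finite and impose supersymmetric Dirichlet conditions. We also show that the cancellation fails if the graviphoton has a theta angle. We apply the result to ABJM theory.
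\end{abstract}

\maketitle

\section{Introduction}

The action of a supersymmetric solution of supergravity can often be found without knowing the solution. Killing spinor bilinears complete the Lagrangian to an equivariantly closed form \cite{BGS}. The Berline--Vergne--Atiyah--Bott (BVAB) theorem \cite{BV,AB} then reduces its integral to the zeros of a Killing vector $\xi$, plus an integral over the boundary. In holography the latter diverges, and has to be combined with a Gibbons--Hawking--York term, counterterms and a Legendre transform. For two-derivative $D=4$, $\mathcal{N}=2$ gauged supergravity the total is zero \cite{BPS,BGJLS}.

Benetti Genolini, Gaar, Gauntlett and Sparks extended the bulk part of this argument to higher derivatives \cite{letter,long}. They derived the nut formula proposed by Hristov \cite{H1,H2}, and found its analogue for bolts. That the fixed point sum equals the renormalized action is left as a conjecture in \cite{letter,long}, and the comparisons with field theory made there depend on it. Boundary terms have been treated in special cases: the minimal theory with four derivatives \cite{BCHR,GR}, a family of off-shell backgrounds with hyperbolic metric \cite{H1}, and asymptotically flat black holes, where the higher derivative boundary terms decay \cite{BBIM}.

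The difficulty in $AdS$ is that these terms do not decay. The T-log multiplet is non-zero in the vacuum, so every order in derivatives can contribute to the divergences, and the boundary terms for such a theory were not known. Here we find them, in \eqref{ell}, and prove the conjecture, in the form \eqref{main}.

The proof has three steps. First, we write the BVAB boundary term of any chiral multiplet as the flux of a simple current. Second, we split the prepotential into a minimal two-derivative term, a Gauss--Bonnet term and a remainder that vanishes to second order in the vacuum. For each piece the Killing spinor drops out of the flux, leaving a covariant expression. Third, we show that this expression is the boundary action that holography requires, whether or not the fields are supersymmetric.

As in \cite{letter}, we work with real Euclidean fields and the classical action, and we do not prove that solutions exist. We do not include charged matter other than the compensator.

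\section{Conformal supergravity}

We use the Euclidean theory of \cite{dWR} in the conventions of \cite{letter,long}, with $b_\mu=0$. The Weyl multiplet contains the metric $g$, connections $V$ and $a$ for $SU(2)$ and $SO(1,1)$, a two-form $T$ and a scalar $D$. A chiral or anti-chiral multiplet of weight $w$ has bosonic components $(A_\pm,B_\pm,F^\mp,C_\pm)$, and we often denote it by its lowest component. We regard $SU(2)$ triplets as imaginary quaternions, with $\varepsilon_{ik}\varepsilon_{jl}B^{ij}B^{kl}=2|B|^2$. A function $\mathcal{G}$ of chiral multiplets has
\begin{equation}\label{comp}
B=\mathcal{G}_\Lambda B^\Lambda,\qquad F=\mathcal{G}_\Lambda F^\Lambda,\qquad
C=\mathcal{G}_\Lambda C^\Lambda+\tfrac12\mathcal{G}_{\Lambda\Sigma}\big(B^\Lambda\!\cdot B^\Sigma-F^\Lambda_{ab}F^{\Sigma ab}\big)\,.
\end{equation}
For $w=2$ the Lagrangian is $\cL_\pm[A]=\frac12C_\pm+\frac1{32}A_\pm(T^\pm)^2$, and we write $\cL=\cL_++\cL_-$. A vector multiplet $(X_\pm,W,Y)$ defines multiplets of weight one with
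\begin{equation}\label{vector}
A_\pm=X_\pm,\quad B_\pm=Y,\quad F^\mp=F(W)^\mp-\tfrac14X_\mp T^\mp,\quad
C_\pm=2\big(\cD^2-\tfrac16R-D\big)X_\mp+\tfrac14F^\pm_{ab}T^{\pm ab}\,.
\end{equation}
The prepotentials $\cF^\pm(X^I,\bW,\bT)$ have weight two. Here $\bW_\pm=(T^\mp)^2$, and $\bT_\pm=\bT(\log\Phi'_\mp)$ is the T-log multiplet \cite{BdWKL}. We take $\Phi'$ to be any nowhere zero homogeneous function of the $X^I$, normalized to have weight one.

The compensating hypermultiplet is a quaternion $q$. It is charged under one vector multiplet $X\equiv\zeta_IX^I$, whose fields will carry no index. Thus $\cD q=\dd q+Vq+\frac12Wq\tau$, with $\tau$ a unit imaginary quaternion. Near the boundary we fix the gauge $X_\pm=1$ and define
\begin{equation}
|q|^2=e^\Omega,\qquad m=q\tau q^{-1},\qquad (\cD q)q^{-1}=\tfrac12\dd\Omega+P\,.
\end{equation}
It follows that
\begin{equation}\label{RV}
\cD m=[P,m]\,,\qquad R(V)=-\tfrac12F(W)\,m+\cD P-P\wedge P\,.
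\end{equation}
We write the hypermultiplet Lagrangian $\cL_q$ with both derivatives on the same $q$, so that it vanishes when $q$ obeys its equation of motion. It is normalized so that minimal supergravity is
\begin{equation}\label{Lmin}
\cL[X^2]+\cL_q=-\tfrac23(1+2e^\Omega)R+4(e^\Omega-1)D+8e^{\Omega/2}\nabla^2e^{\Omega/2}-8e^\Omega+|Y|^2+4e^\Omega\, m\cdot Y+\dots\,,
\end{equation}
where the dots are quadratic in $a$, $P$, $T$ and $F(W)$.

The supersymmetric vacuum is hyperbolic space of unit radius, with $\Omega=0$ and $Y=-2m$. Equations \eqref{comp} and \eqref{vector} then give $\bT=C|_{\log X}=2$. Choose the other vector multiplets $X^i$ to vanish in the vacuum, and set $\phi^i=X^i/X$, $u=\bT/X^2$ and $v=\bW/X^2$. We consider prepotentials
\begin{equation}\label{split}
\cF^\pm=c\,X^2+\lambda\,\bT+X^2G^\pm(\phi^i,u,v)\,,\qquad
G^\pm=\partial_iG^\pm=\partial_uG^\pm=0\quad\text{at}\quad(\phi^i,u,v)=(0,2,0)\,,
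\end{equation}
with $c\neq0$ and $G^\pm$ otherwise arbitrary smooth functions. The bulk Lagrangian is $\cL[\cF]+c\,\cL_q$. If $\cF^+=\cF^-$, as in \cite{letter} for ABJM theory, the form \eqref{split} is no restriction. The value and $u$-derivative of $\cF$ in the vacuum define $c$ and $\lambda$, and a term linear in $\phi^i$ is excluded by the $Y^i$ equation of motion.

Our boundary conditions are those of the two-derivative theory. In terms of a Fefferman--Graham coordinate $z$,
\begin{align}\label{bc}
&\dd s^2=z^{-2}\big(\dd z^2+h+O(z^2)\big)\,,\qquad \phi^i_\pm=O(z)\,,\nn\\
&\Omega,\ Y+2m,\ Y^i,\ a,\ T,\ F(W^I)=O(z^2)\,,\qquad P,\ D=O(z^3)\,.
\end{align}
Tensor components are taken in an orthonormal frame, and are smooth up to $z=0$. In the supplementary material we check that the higher derivative terms do not modify the linearized solutions, from which these falloffs are read off.

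Let $M_\delta$ be the region $z\ge\delta$. Its boundary $\Sigma$ has metric $\gamma$, outward unit normal $n$ and extrinsic curvature $K_{ab}=\gamma_{ab}+O(z^2)$. Since $\Sigma$ has volume of order $\delta^{-3}$, we write $\simeq$ for equality up to divergences on $\Sigma$ and terms of order $z^4$. We will also use the following consequence of \eqref{bc}. A local covariant quantity can differ from its vacuum value at order $z$ only through the $\phi^i$, so this difference is invariant under the group $SO(3)\times U(1)$ that fixes $n$ and $m$.

\section{Boundary terms}

We need the supersymmetric Gauss--Bonnet identity of \cite{BdWKL}. In our conventions it follows from (2.12) and (2.18) of \cite{long}, and reads
\begin{equation}\label{GB}
\cL[\bT]-\tfrac1{32}\cL[\bW]=R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2+\nabla\cdot\Xi\,,
\end{equation}
with $\Xi$ a local gauge-invariant vector. Define
\begin{equation}
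\ell_{\bT}=-8\big[\det K^a{}_b+\big(R_{ab}[\gamma]-\tfrac12R_\gamma\gamma_{ab}\big)K^{ab}\big]-n\cdot\Xi\,.
\end{equation}
The first term is the Myers term \cite{Myers}, so the Gauss--Bonnet theorem gives
\begin{equation}\label{chi}
\int_{M_\delta}\cL[\bT]+\int_\Sigma\ell_\bT=32\pi^2\chi(M)+\frac1{32}\int_{M_\delta}\cL[\bW]\,.
\end{equation}
The renormalized action is
\begin{align}
I&=\lim_{\delta\to0}\Big[\int_{M_\delta}\big(\cL[\cF]+c\,\cL_q\big)+\int_\Sigma\ell\,\Big]\,,\label{action}\\
\ell&=c\,\big(-4K+8+2R_\gamma-4\partial_n\Omega\big)+\lambda\,\ell_\bT+\sum_\pm\big(\partial_nG^\pm-2G^\pm+m\cdot B|_{G^\pm}\big)\,.\label{ell}
\end{align}
This is local and covariant, and makes no reference to a Killing spinor. The first three terms are the usual ones of \cite{BK,EJM}, with $2c=1/16\pi G_N$. The last sum is a chiral boundary density of the general kind studied in \cite{BvN,bdy}.

Now take a supersymmetric configuration obeying \eqref{bc} and the equation of motion of $q$. Its Killing spinor $\epsilon_\pm$ defines scalars $S_\pm=|\epsilon_\pm|^2$ and a vector $\xi$ with $\|\xi\|^2=4S_+S_-$. We assume the usual growth, namely that $zS_\pm$ have positive limits at the boundary. In the gauge $X_\pm=1$ the vector $\xi$ is Killing. We choose $h$ to be invariant under it, so that $\xi$ is tangent to $\Sigma$ and independent of $z$. As in \cite{long}, $\xi$ is assumed to lie in the Lie algebra of a torus acting on $M$. Our main result is
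\begin{equation}\label{main}
I=\FP\,.
\end{equation}
No other equation of motion is needed. Here $\FP$ is the fixed point sum of \cite{letter},
\begin{align}\label{FP}
\FP={}&\sum_{\text{nuts}\,\mp}\pm\frac{16\pi^2}{b_1b_2}\,\cF^\pm\Big(S_\mp X^I_\pm,\,16(b_1\mp b_2)^2,\,\tfrac12(b_1\pm b_2)^2\Big)\nn\\
&+\sum_{\text{bolts}\,\mp}16\pi^2\Big[\mathfrak{p}^I\partial_I\cF^\pm\mp\mathfrak{n}\,\cF^\pm-32(\chi\mp\mathfrak{n})\,\partial_{\bW}\cF^\pm+(\chi\pm\mathfrak{n})\,\partial_\bT\cF^\pm\Big]\,.
\end{align}
The label $\mp$ is the chirality of the spinor at the fixed point, and $b_1,b_2$ are the weights of $\xi$ at a nut. A bolt has Euler number $\chi$, normal bundle of degree $\mathfrak{n}$ and weight $b$, and fluxes $\mathfrak{p}^I=\frac1{4\pi}\int F(W^I)$. On it $\cF^\pm$ is evaluated at $(S_\mp X_\pm^I/b,16,\frac12)$.

\section{Equivariantly closed forms}

Near the boundary both $\epsilon_+$ and $\epsilon_-$ are non-zero, and they define a frame \cite{KZ}. Regard them as quaternions, with $\mathrm{Spin}(4)$ acting on the left and $SU(2)$ on the right, and rotate to $\epsilon_\pm=\sqrt{S_\pm}$. Write
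\begin{equation}
S_\pm=\tfrac12\rho\,e^{\mp\sigma}\,,\qquad \xi^\flat=\rho\,e^0\,,\qquad e=e^0+e^x\qi_x\,,\qquad x=1,2,3\,,
\end{equation}
where $\qi_x$ are the unit quaternions. This identifies triplets with vectors orthogonal to $\xi$. Gradients, and $a$, will stand for their projections orthogonal to $\xi$ when they appear as triplets. The orientation is $-e^{0123}$. With $s_x=\frac12\varepsilon_{xyz}e^{yz}$, the two-forms $\Sigma^x_\pm=e^{0x}\pm s_x$ are anti-self-dual and self-dual respectively. We expand
\begin{equation}
F^\mp=f_\pm\cdot\Sigma_\pm\,,\qquad T^\mp=8e^{\mp\sigma}\,t_\pm\cdot\Sigma_\pm\,.
\end{equation}

Let $\omega_\pm$ be the chiral spin connections, so that $\dd e+\omega_+\wedge e+e\wedge\omega_-=0$. Let $\hat\eta_\pm=\eta^0_\pm+\eta_\pm$ be the $S$-supersymmetry parameters, rescaled by $\mp1/(2\sqrt{S_\mp})$ and split into real and imaginary parts. The gravitino equation is
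\begin{align}\label{KSE}
\tfrac12\dd\log S_++\tfrac12a+\omega_+-V&=t_+e+e\,\hat\eta_-\,,\nn\\
\tfrac12\dd\log S_--\tfrac12a+\omega_--V&=t_-\bar e+\bar e\,\hat\eta_+\,.
\end{align}
The variation of the lowest fermion in a chiral multiplet gives
\begin{equation}\label{chiralBPS}
\pm f_\pm=\tfrac12B_\pm+e^{\pm\sigma}\big(\cD A_\pm\pm2wA_\pm\eta_\pm\big)\,,
\end{equation}
and that of the hyperino gives
\begin{equation}\label{hyperBPS}
(\cD_0\pm\qi_x\cD_x)q+2\hat\eta_\pm q=\pm e^{\mp\sigma}q\tau\,.
\end{equation}
These are the variations of \cite{dWR,long}, written with $\gamma_a$ acting as $-\mathrm{i}\,e_a$ on $\epsilon_-$ and as $\mathrm{i}\,\bar e_a$ on $\epsilon_+$, where $e=e^ae_a$. We abbreviate
\begin{equation}
t=t_+-t_-\,,\qquad\tilde t=t_++t_-\,,\qquad\eta=\eta_+-\eta_-\,,\qquad\tilde\eta=\eta_++\eta_-\,.
\end{equation}
The real part of \eqref{KSE}, and the structure equation for $e$, imply
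\begin{equation}\label{dxi}
\dd\log\rho=\eta-t\,,\qquad
\dd\xi^\flat=2\rho\big[(t_+-\eta_+)\cdot\Sigma_+-(t_--\eta_-)\cdot\Sigma_-\big]\,.
\end{equation}

It is shown in \cite{letter} that, for any multiplet of weight two, $\cL_\pm\vol_4+\Psi_2^\pm+\Psi_0^\pm$ is closed under $\dd_\xi=\dd-\iota_\xi$. In our frame the lower components are
\begin{equation}
\Psi_2^\pm=S_\mp\big(2f_\pm\cdot\Sigma_\pm+8e^{\pm\sigma}A_\pm\,t_\mp\cdot\Sigma_\mp\mp B_\pm\cdot\Sigma_\mp\big)\,,\qquad
\Psi_0^\pm=\pm4A_\pm S_\mp^2\,.
\end{equation}
Put $\kappa=\xi^\flat/\rho^2$ and $*J_\pm=\kappa\wedge(\Psi_2^\pm+\Psi_0^\pm\,\dd\kappa)$. The BVAB theorem states that
\begin{equation}\label{BVAB}
\int_{M_\delta}\cL_\pm[A]+\int_\Sigma n\cdot J_\pm[A]=\FP_\pm[A]\,.
\end{equation}
Only the $s_x$ components of $\Psi_2^\pm$ and $\dd\xi^\flat$ enter $J_\pm$. Using $*e^x=e^0\wedge s_x$ we get
\begin{equation}
J_\pm=\tfrac12e^{\pm\sigma}\big(\pm2f_\pm\mp8e^{\pm\sigma}A_\pm t_\mp+B_\pm\big)\pm2e^{\pm2\sigma}A_\pm(\tilde t-\tilde\eta)\,.
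\end{equation}
Eliminating $f_\pm$ with \eqref{chiralBPS} leaves
\begin{equation}\label{J}
J_\pm[A]=e^{\pm2\sigma}\big[\cD A_\pm+2(t+\eta)A_\pm\big]+e^{\pm\sigma}B_\pm\,.
\end{equation}
This formula is exact, and holds for every chiral multiplet of weight two.

\section{Localization}

We now evaluate \eqref{J} on each term of \eqref{split}. A subscript $n$ denotes the normal component. The hyperino equation \eqref{hyperBPS} gives
\begin{equation}\label{eta}
\eta=m\cosh\sigma-\tfrac12\dd\Omega+\varrho\,,\qquad\tilde\eta=-m\sinh\sigma-P_0\,,\qquad\eta^0_\pm=O(z^3)\,,
\end{equation}
where $\varrho=-\qi_x\times P_x=O(z^3)$. Also $t_\pm=O(z^2)$, so $\dd\log\rho=m\cosh\sigma+O(z^2)$ by \eqref{dxi}. On the other hand the form of the metric shows that $\dd\log\rho$ has normal component $1+O(z^2)$ and tangential part $O(z)$. Hence $\sigma=O(z)$, and the angle $\theta$ between $m$ and $n$ is $O(z)$ too.

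First consider $X^2$, which has $A_\pm=1$, $\cD A_\pm=\pm2a$ and $B_\pm=2Y$. Let $H\cdot s$ be the part of $F(W)$ orthogonal to $\xi$. From \eqref{vector} and \eqref{chiralBPS},
\begin{equation}
H=f_+-f_-+2e^{-\sigma}t_+-2e^\sigma t_-=Y+2(t+\eta)\cosh\sigma+2(a-\tilde t+\tilde\eta)\sinh\sigma\,.
\end{equation}
When we use this to eliminate $Y$ from \eqref{J}, the connection $a$ cancels:
\begin{equation}\label{Jmin}
J_+[X^2]+J_-[X^2]=4\big[H\cosh\sigma-t-\eta+(\tilde t-\tilde\eta)\sinh2\sigma\big]\,.
\end{equation}
Substituting \eqref{eta},
\begin{equation}\label{Jexp}
\tfrac14\,n\cdot(J_++J_-)[X^2]\simeq H_n-1+\tfrac32\sigma^2+\tfrac12\theta^2+2\sigma\tilde t_n-t_n-\varrho_n+\tfrac12\partial_n\Omega\,.
\end{equation}
Most of these terms depend on the Killing spinor. However, \eqref{KSE} also constrains the geometry of $\Sigma$. We show in the supplementary material that
\begin{align}
K&\simeq3+\tfrac32\sigma^2+\tfrac12\theta^2+t_n+\varrho_n-\tfrac32\partial_n\Omega\,,\label{Kid}\\
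\tfrac12R_\gamma&\simeq H_n+3\sigma^2+\theta^2+2\sigma\tilde t_n\,.\label{Rid}
\end{align}
The difference of these two equations contains every spinor-dependent term of \eqref{Jexp} with the same coefficient. We obtain
\begin{equation}\label{piece1}
n\cdot(J_++J_-)[X^2]\simeq-4K+8+2R_\gamma-4\partial_n\Omega\,.
\end{equation}

Next consider $X^2G$, suppressing the label $\pm$ on $G$. The multiplets $\phi^i$ and $u-2$ vanish in the vacuum, so their $A$ and $B$ components are $O(z)$. By the remark following \eqref{bc}, their $f$ components, and the parts $B^\perp$ of $B$ orthogonal to $m$, are $O(z^2)$. The $A$, $B$ and $f$ components of $v$ are each $T$ times $T$ or a conformal curvature, and so are $O(z^4)$. Then \eqref{comp} and \eqref{split} give
\begin{equation}\label{orders}
G,\ B|_G=O(z^2)\,,\qquad B^\perp|_G,\ f|_G=O(z^3)\,.
\end{equation}
The current \eqref{J} obeys
\begin{equation}
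J_\pm[X^2G]=G\,J_\pm[X^2]+e^{\pm2\sigma}\dd G+e^{\pm\sigma}B|_G\,.
\end{equation}
In the first term, $n\cdot J_\pm[X^2]=2e^{\pm2\sigma}-4e^{\pm\sigma}+O(z^2)=-2+O(z^2)$. Therefore
\begin{equation}
n\cdot J_\pm[X^2G]\simeq\partial_nG-2G+n\cdot B|_G\pm\sigma\big(2\partial_nG+n\cdot B|_G\big)\,.
\end{equation}
The last bracket is $O(z^3)$, by \eqref{orders} and \eqref{chiralBPS} with $w=0$. Moreover $n\cdot B|_G\simeq m\cdot B|_G$, since $\theta=O(z)$. Thus
\begin{equation}\label{piece2}
n\cdot J_\pm[X^2G]\simeq\partial_nG-2G+m\cdot B|_G\,.
\end{equation}

Finally consider $\bT$. Since $J_\pm[\bW]=O(z^4)$, the integral of $\cL[\bW]$ converges to $\FP[\bW]$. For the prepotential $\bT-\frac1{32}\bW$, equation \eqref{FP} assigns $32\pi^2$ to each nut and $32\pi^2\chi$ to each bolt. The sum is $32\pi^2\chi(M)$, because $M$ has the same Euler number as the fixed point set. So \eqref{chi} tends to $\FP[\bT]$. Adding this to \eqref{BVAB} for the other two pieces, and using \eqref{piece1}, \eqref{piece2} and $\cL_q=0$, proves \eqref{main}.

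As a check, take hyperbolic space with $\dd s^2=\dd r^2+\sinh^2r\,\dd s^2(S^3)$. Here $H=t_\pm=0$, $m=n$, $\rho\propto\sinh r$ and $\sinh\sigma=\pm1/\sinh r$. The flux of \eqref{Jmin} is $8\pi^2(3\cosh r-\cosh^3r)$, and $\cL[X^2]=12$. Their combination in \eqref{BVAB} is $16\pi^2$ at every $r$, in agreement with \eqref{FP}.

This example also shows that some relation between $\cF^+$ and $\cF^-$ is needed. The two signs of $\sigma$ describe two Killing spinors of the same solution, with a single nut of chirality $\mp$. For independent prepotentials, \eqref{FP} gives $16\pi^2\cF^\pm$, evaluated in the vacuum. No functional of the bosonic fields can equal both numbers unless they agree. In particular the cancellation fails for $\cF^\pm=(c\pm\vartheta)X^2$ with $\vartheta\ne0$, which adds a theta angle for the graviphoton. This is natural in field theory, where an R-symmetry Chern--Simons term is not superconformal \cite{CDFKS}.

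\section{Holographic renormalization}

It remains to show that \eqref{action} is the action relevant to holography. In this section the fields obey \eqref{bc} but need not be supersymmetric.

Make a Weyl transformation to the metric $\hat g=z^2g$. We call a multiplet \emph{smooth} if its components in this frame extend smoothly to $z=0$. The Weyl multiplet and the $X^i$ are smooth. The sources are $h$ and the boundary values, in this frame, of
\begin{equation}\label{sources}
W^I\,,\qquad \mu^i=X^i_+-X^i_-\,,\qquad \sD^i=\partial_n(X^i_++X^i_-)+m\cdot Y^i\,.
\end{equation}
They form the background vector multiplets of the boundary theory. Fixing $\sD^i$ rather than $X^i_++X^i_-$ is the alternative quantization of \cite{FP,FPPW}. We also fix the analogue of $\sD^i$ for the multiplet $X$, which in the gauge $X_\pm=1$ is the limit $\sD$ of $z^{-2}(\frac23K+m\cdot Y)$. On solutions this is no extra condition, since we show in the supplementary material that $\sD=\frac16R[h]$.

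We claim that $I$ is finite, and that it is stationary at a solution under all variations preserving \eqref{bc} and the sources. We treat the three pieces in turn.

For the piece proportional to $c$, the variations of all fields are $O(z^2)$ in the gauge $X_\pm=1$. Their coefficients in the boundary term of $\delta I$ differ by $O(z^2)$ from those in the vacuum with flat boundary, so it suffices to compute there. In \eqref{Lmin} the coefficient of $R$ is then $-2$, and the resulting boundary term is cancelled by the variation of $-4K+8$. The scalar kinetic term leaves $4\partial_n\delta\Omega$, which is cancelled by the variation of $-4\partial_n\Omega$. For finiteness, compare with a metric that has the same $h$ and is Einstein up to $O(z^4)$, with the other fields at their vacuum values. Its action is finite \cite{BK,EJM}. Our fields differ from it by $O(z^2)$. The term linear in the difference is finite by the computation just given, and the higher terms are $O(z^4)$.

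The piece proportional to $\lambda$ is given by \eqref{chi}. Here $\cL[\bW]$ is at least quadratic in quantities of order $z^2$. Its integral converges, and the boundary term in its variation is $O(z^4)$.

The last piece is treated in the supplementary material. It is finite because $X^2G^\pm$ is smooth. Its variation involves smooth multiplets $\bM_{I\pm}$, and leaves the boundary term
\begin{equation}\label{Theta}
\int_{\partial M}\Big[(\bM_{I+}+\bM_{I-})\,\delta\sD^I+\partial_n(\bM_{I+}-\bM_{I-})\,\delta\mu^I+\sum_\pm m\cdot B|_{\bM_{I\pm}}\,\delta X^I_\pm\Big]\,,
\end{equation}
plus terms proportional to $\delta W^I$. For the multiplet $X$ we have $\delta X_\pm=0$ at the boundary. For the others $\delta X^i_+=\delta X^i_-$, and the $Y^i$ equation of motion is $B|_{\bM_{i+}}+B|_{\bM_{i-}}=0$. Hence \eqref{Theta} vanishes, which proves the claim. In particular the Legendre transform is already contained in \eqref{ell}.

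Other schemes with the same sources differ from ours by finite local counterterms, which are scalars of dimension three built from the sources. Apart from Chern--Simons terms these are of the form $\mu^3$, $\mu\sD$ and $\mu R[h]$, and all contain $\mu^i$. Now the equivariant field strength $F(W^i)+\psi^i$ has $\psi^i=2(X^i_+S_--X^i_-S_+)$ \cite{letter}, which tends to $\|\xi\|_h\,\mu^i$. Deform it near the boundary by $s\,\dd_\xi(\psi^i\kappa)$. This rescales $\mu^i$ by $1-s$, and supersymmetry is preserved with $Y^i$ determined by \eqref{chiralBPS}. A supersymmetric partition function is unchanged by such a deformation \cite{CDFK}, and so is $I$, by \eqref{main}. A supersymmetric counterterm must then be independent of $s$, and it vanishes at $s=1$. Thus every supersymmetric scheme without Chern--Simons terms gives $\FP$.

\section{ABJM theory}

The dual of ABJM theory \cite{ABJM} has four vector multiplets, with $X=\frac14\sum_IX^I$. An all-derivative prepotential with $\cF^+=\cF^-$ was proposed in \cite{H3}, and its nut contribution has since been obtained from M-theory \cite{Airy}. We use it in the normalization of \cite{letter}. It is symmetric under permutations of the $X^I$, so the vacuum has all $X^I$ equal. For $X^I=1$ and $\bW=0$ it reduces to
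\begin{equation}
\cF=\frac{\sqrt{2k}}{48\pi}\Big(N-\frac k{24}-\frac u{6k}\Big)^{3/2}\,.
\end{equation}
Setting $\hat N=N-\frac k{24}-\frac1{3k}$, which we take to be positive, the constants in \eqref{ell} are
\begin{equation}
c=\frac{\sqrt{2k}}{48\pi}\,\hat N^{1/2}\Big(\hat N+\frac1{2k}\Big)\,,\qquad
\lambda=-\frac{\sqrt{2k}}{48\pi}\,\frac{\hat N^{1/2}}{4k}\,.
\end{equation}
The functions $G^\pm$ follow by subtraction, so the boundary action is determined to all orders in $1/N$. On the round sphere $I=16\pi^2(c+2\lambda)=\frac\pi3\sqrt{2k}\,\hat N^{3/2}$.

The bolt contribution for this prepotential was matched in \cite{letter} with the power-law terms in the ABJM free energy on smooth Seifert manifolds \cite{Hong}. That comparison assumed that the boundary terms cancel. By \eqref{main}, the quantity compared is the renormalized action of any smooth supersymmetric filling that obeys \eqref{bc} and has the given fixed point data. The agreement therefore tests the prepotential, with no separate assumption about boundary terms.

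\begin{thebibliography}{99}
\bibitem{BGS} P.~Benetti Genolini, J.~P.~Gauntlett and J.~Sparks, arXiv:2306.03868.
\bibitem{BV} N.~Berline and M.~Vergne, C. R. Acad. Sci. Paris \textbf{295}, 539 (1982).
\bibitem{AB} M.~F.~Atiyah and R.~Bott, Topology \textbf{23}, 1 (1984).
\bibitem{BPS} P.~Benetti Genolini, J.~M.~P\'erez Ipi\~na and J.~Sparks, arXiv:1906.11249.
\bibitem{BGJLS} P.~Benetti Genolini, J.~P.~Gauntlett, Y.~Jiao, A.~L\"uscher and J.~Sparks, arXiv:2412.07828.
\bibitem{letter} P.~Benetti Genolini, F.~Gaar, J.~P.~Gauntlett and J.~Sparks, \emph{Equivariant localization for higher derivative supergravity}, arXiv:2604.08656.
\bibitem{long} P.~Benetti Genolini, F.~Gaar, J.~P.~Gauntlett and J.~Sparks, \emph{Equivariant localization for conformal supergravity}, arXiv:2612.27367.
\bibitem{H1} K.~Hristov, arXiv:2111.06903.
\bibitem{H2} K.~Hristov, arXiv:2406.18648.
\bibitem{BCHR} N.~Bobev, A.~M.~Charles, K.~Hristov and V.~Reys, arXiv:2106.04581.
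\bibitem{GR} P.~Benetti Genolini and P.~Richmond, arXiv:2107.04590.
\bibitem{BBIM} N.~Bobev, J.~Boruch, L.~V.~Iliesiu and D.~Maskalaniec, arXiv:2610.12550.
\bibitem{dWR} B.~de Wit and V.~Reys, arXiv:1706.04973.
\bibitem{BdWKL} D.~Butter, B.~de Wit, S.~M.~Kuzenko and I.~Lodato, arXiv:1307.6546.
\bibitem{Myers} R.~C.~Myers, Phys. Rev. D \textbf{36}, 392 (1987).
\bibitem{BK} V.~Balasubramanian and P.~Kraus, hep-th/9902121.
\bibitem{EJM} R.~Emparan, C.~V.~Johnson and R.~C.~Myers, hep-th/9903238.
\bibitem{BvN} D.~V.~Belyaev and P.~van Nieuwenhuizen, arXiv:0801.2377.
\bibitem{bdy} \emph{$\mathcal{N}=2$ supersymmetry on manifolds with boundary: Projectors and chiral density formulae}, arXiv:2612.11501.
\bibitem{KZ} C.~Klare and A.~Zaffaroni, arXiv:1308.1102.
\bibitem{CDFKS} C.~Closset, T.~T.~Dumitrescu, G.~Festuccia, Z.~Komargodski and N.~Seiberg, arXiv:1206.5218.
\bibitem{FP} D.~Z.~Freedman and S.~S.~Pufu, arXiv:1302.7310.
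\bibitem{FPPW} D.~Z.~Freedman, K.~Pilch, S.~S.~Pufu and N.~P.~Warner, arXiv:1611.01888.
\bibitem{CDFK} C.~Closset, T.~T.~Dumitrescu, G.~Festuccia and Z.~Komargodski, arXiv:1309.5876.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, arXiv:0806.1218.
\bibitem{H3} K.~Hristov, arXiv:2204.02992.
\bibitem{Airy} P.~Benetti Genolini, F.~Gaar, J.~P.~Gauntlett, J.~Park and J.~Sparks, arXiv:2607.07255.
\bibitem{Hong} J.~Hong, arXiv:2411.09006.
\bibitem{dWKvZ} B.~de Wit, S.~Katmadas and M.~van Zalk, arXiv:1010.2150.
\end{thebibliography}

\appendix

\section{Supplementary material}

\subsection{Extrinsic curvature}

We derive \eqref{Kid}. The vector $\rho m$ is the bilinear $2\epsilon_+m\bar\epsilon_-$. By \eqref{KSE}, its derivative along a unit vector $\nu$ is
\begin{equation}
\rho^{-1}\nabla_\nu(\rho m)=(t_+\nu+\nu\hat\eta_-)\,m+m\,(\bar{\hat\eta}_+\nu-\nu t_-)+\cD_\nu m\,.
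\end{equation}
The component along $\nu$ is
\begin{equation}
m\cdot\eta-t_+\cdot(\nu m\bar\nu)+m\cdot(\nu t_-\bar\nu)+\nu\cdot\cD_\nu m\,.
\end{equation}
Sum this over an orthonormal basis tangent to $\Sigma$. The sum of $\nu m\bar\nu$ over all four directions is zero, and $nm\bar n=2n\cos\theta-m$. By \eqref{RV} the last term sums to $-2\varrho_n+O(z^4)$. The total is therefore $3m\cdot\eta+t\cdot(2n\cos\theta-m)-2\varrho_n+O(z^4)$.

The same sum equals $\mathrm{div}_\Sigma\,m^T+K\cos\theta+m^T\cdot(\eta-t)$, where $m^T$ is the tangential part of $m$ and we used \eqref{dxi}. Hence
\begin{equation}
K\cos\theta\simeq3\,m\cdot\eta-m^T\!\cdot\eta+t_n-2\varrho_n\,.
\end{equation}
From \eqref{eta} we have $m\cdot\eta\simeq1+\frac12\sigma^2-\frac12\partial_n\Omega+\varrho_n$ and $m^T\cdot\eta\simeq\theta^2$. Together with $K\cos\theta\simeq K-\frac32\theta^2$, this gives \eqref{Kid}.

\subsection{Intrinsic curvature}

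We derive \eqref{Rid} by an argument of Lichnerowicz type. On $\Sigma$, the one-forms $E_+=e\bar n$ and $E_-=\bar en$ are imaginary and define two orthonormal coframes. They satisfy
\begin{equation}
E_--E_+=2e^0n\,,\qquad E^1_\pm\wedge E^2_\pm\wedge E^3_\pm=\mp\vol_\Sigma\,,\qquad\vol_\Sigma=e^0\wedge(n\cdot s)\,.
\end{equation}
The Levi-Civita connection of $\gamma$ in the coframe $E_\pm$ is $\omega_\pm-\frac12K(E_\pm)$, where $K$ acts as the shape operator. Let $\Gamma_\pm$ be this connection minus $V$, regarded as a $3\times3$ matrix by $\Gamma^x=\Gamma^x{}_yE^y$. Then $R(V)=R^\Sigma-\cD^\Sigma\Gamma+\Gamma\wedge\Gamma$, with $R^\Sigma$ and $\cD^\Sigma$ the Levi-Civita curvature and derivative. Since $\cD^\Sigma E=0$,
\begin{equation}\label{lich}
E_\pm^x\wedge R(V)^x=\mp\big[-\tfrac14R_\gamma+(\tr\Gamma_\pm)^2-\tr(\Gamma_\pm^2)\big]\vol_\Sigma+\dd\big(E^x_\pm\wedge\Gamma^x_\pm\big)\,.
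\end{equation}

The imaginary part of \eqref{KSE} determines $\Gamma_\pm$:
\begin{equation}
\Gamma_\pm=\pm\,\mathrm{Im}\big(t_\pm E_\pm n+E_\pm n\,\hat\eta_\mp\big)-\tfrac12K(E_\pm)\,.
\end{equation}
For imaginary $t$ we have $\mathrm{Im}(tEn)=t_nE-(t\cdot E)n-(n\cdot E)t$, which is a symmetric matrix with trace $t_n$. It follows that the trace-free symmetric part of $\Gamma_\pm$ is $O(z^2)$. The trace is $p_\pm$ and the antisymmetric part is $E_\pm\times\alpha_\pm$, where
\begin{equation}
p_\pm=\pm\,n\cdot(t_\pm-3\eta_\mp)-\tfrac12K\,,\qquad\alpha_\pm=\pm\big(n\times\eta_\mp+\eta^0_\mp n\big)\,.
\end{equation}
Thus $(\tr\Gamma_\pm)^2-\tr(\Gamma_\pm^2)\simeq\frac23p_\pm^2+2|\alpha_\pm|^2$. By \eqref{eta}, $p_++p_-=O(z^2)$ and $p_+-p_-=3\sigma+\tilde t_n+O(z^3)$, so
\begin{equation}
\tfrac23(p_+^2+p_-^2)\simeq3\sigma^2+2\sigma\tilde t_n\,,\qquad2|\alpha_+|^2+2|\alpha_-|^2\simeq\theta^2\,.
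\end{equation}
Now subtract the upper equation in \eqref{lich} from the lower one. The left side becomes $2e^0\wedge n\cdot R(V)$. The pull-back of $\cD P$ to $\Sigma$ is $O(z^4)$, so by \eqref{RV} this is $-H_n\vol_\Sigma$ up to $O(z^4)$. The result is \eqref{Rid}.

\subsection{Variation of the remainder}

We work in the frame $\hat g$, and write a prime for $\partial_n$ and $\beta=m\cdot B$. By \eqref{comp} and \eqref{bc}, the multiplet $Z=1/X$ is smooth, with
\begin{equation}\label{Z}
A=z\,,\qquad B=2m+O(z^2)\,,\qquad F=O(z^2)\,,\qquad C=O(z)\,.
\end{equation}

The multiplet $\bU=X(u-2)$ is also smooth. The part of $\bT$ that depends on $\log(\Phi'/X)$ is smooth, so we may take $\Phi'=X$. In the gauge $X_\pm=1$ all components of $\bU$ are then $O(z^2)$, and we need only show that the $z^2$ term of $C$ vanishes. This term is linear in the $SO(3)\times U(1)$ invariant deviations, at order $z^2$, from an Einstein metric with vacuum fields. Since $D=O(z^3)$, these are the trace of the metric, $m\cdot Y$ and $a_n$. Up to gauge transformations, all three arise from a smooth shift of the multiplet $X$. Under such a shift $\delta\bU=Z\,\bT(Z\,\delta X)-4\,\delta X$ to this order, which is smooth.

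Now $\phi^i=ZX^i$, $u-2=Z\bU$ and $v=Z^2\bW$. Taylor's theorem and \eqref{split} show that $X^2G^\pm$ is smooth. For a multiplet of weight two the density $\sqrt\gamma\,(\cD_nA+\frac23KA+\beta)$ is Weyl invariant. For $X^2G^\pm$ it agrees with the last term of \eqref{ell} up to $O(z^4)$. The metric $\hat g$ has $K=0$ at the boundary, so this piece of $I$ is the finite quantity $\sum_\pm\cS_\pm[X^2G^\pm]$, where
\begin{equation}
\cS_\pm[A]=\int_M\cL_\pm[A]+\int_{\partial M}(A'+\beta)\,.
\end{equation}

Using the gauge symmetries, we may take $m$ constant, the normal components of the varied metric and gauge fields to vanish, and the $z^2$ term of $\delta\hat g$ to be trace-free. The variations of the vector multiplets are then smooth, with $\delta X_\pm=O(z)$.

First vary the Weyl multiplet, counting orders as in \eqref{bc}. The variation is $O(z^2)$, and its leading part has no $SO(3)\times U(1)$ invariant component. Its coefficient in the boundary term vanishes in the vacuum, so it is $O(z)$ with invariant leading part. The product is $O(z^4)$ and does not contribute.

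Next vary the vector multiplets. Writing $G_i$, $G_u$, $G_v$ for the derivatives of $G$,
\begin{equation}
\delta(X^2G)=X\big(2G-\phi^iG_i-2uG_u-2vG_v\big)\,\delta X+XG_i\,\delta X^i+G_u\,\bT(\delta\log\Phi')\,.
\end{equation}
The coefficients of $\delta X$ and $\delta X^i$ are smooth. In the last term, both $\Lambda=G_u$ and $\bar\Lambda=\delta\log\Phi'$ are $Z$ times a smooth multiplet. By \eqref{comp} and \eqref{Z}, any such product obeys, at the boundary,
\begin{equation}\label{vanish}
A=F=0\,,\qquad B=-2A'm\,,\qquad C+2A''+2\beta'=0\,.
\end{equation}
The Lagrangians $\cL_\pm[\Lambda\bT(\bar\Lambda)]$ and $\cL_\mp[\bar\Lambda\bT(\Lambda)]$ differ by a total derivative \cite{dWKvZ}. The resulting boundary term has weight three, and by \eqref{vanish} each of its two factors has weight at least one. Background fields of weight one vanish at the boundary, so only the flat space expressions contribute. For these, $\bT(\bar\Lambda)$ has $(A,B,C)=(\bar C,\,2\Box\bar B,\,4\Box^2\bar A)$. Integrating by parts,
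\begin{equation}
\cS_\pm[\Lambda\bT(\bar\Lambda)]-\cS_\mp[\bar\Lambda\bT(\Lambda)]
=\int_{\partial M}\Big[\bar A'\big(C+2A''+2\beta'\big)-A'\big(\bar C+2\bar A''+2\bar\beta'\big)\Big]=0\,.
\end{equation}
The full variation is therefore $\sum_\pm\cS_\pm[\bM_{I\pm}\delta X^I_\pm]$, with the smooth multiplets
\begin{equation}\label{M}
\bM_{I\pm}=\frac{\partial(X^2G^\pm)}{\partial X^I}+\frac{\partial\log\Phi'_\pm}{\partial X^I}\,\bT(G_u^\mp)\,.
\end{equation}
By \eqref{vector}, the bulk part of $\cS_\pm[\bM\,\delta X_\pm]$ contains $\bM\,\Box\,\delta X_\mp$, which leaves $\bM\,\delta X_\mp'-\bM'\delta X_\mp$ on the boundary. The boundary part is $(\bM\,\delta X_\pm)'+\bM\,m\cdot\delta Y+\beta|_\bM\,\delta X_\pm$. Adding these and summing over $\pm$ gives \eqref{Theta}.

Lastly we compute $\sD$ on a solution. Let $\bM_\pm$ be the multiplet \eqref{M} conjugate to $X$, and write $G_u^\pm=Z\,\mathbb{S}_\pm$. At the boundary, only the terms $-4\mathbb{S}_\pm+Z\,\bT(Z\mathbb{S}_\mp)$ in $\bM_\pm$ have non-zero $\beta$, because the rest are sums of products of two multiplets whose lowest components vanish there. They give $-4\beta|_{\mathbb{S}_\pm}+4\beta|_{\mathbb{S}_\mp}$, which cancels in the sum over $\pm$. The $\lambda$ piece does not involve the vector multiplets. So in the gauge $X_\pm=1$ the equations of $m\cdot Y$, $X$ and $q$ are those of minimal supergravity up to $O(z^3)$:
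\begin{equation}
-m\cdot Y=2+2\Omega\,,\qquad-\tfrac16R-D=2+2\Omega\,,\qquad-\tfrac16R+\tfrac12D=2+2\Omega\,.
\end{equation}
These are consistent with $D=O(z^3)$. Any metric of the form \eqref{bc} has $4K=R_\gamma-R+O(z^3)$. Hence $\frac23K+m\cdot Y=\frac16R_\gamma+O(z^3)$, that is, $\sD=\frac16R[h]$.

\subsection{Linearized solutions}

Consider the two-derivative theory with prepotentials $cX^2+\frac12G^\pm_{ij}X^iX^j$, where $G^\pm_{ij}$ are the second derivatives in the vacuum and $G^+_{ij}+G^-_{ij}$ is non-degenerate. We check that its linearized solutions about the vacuum also solve the linearized equations of the full theory.

The remaining terms in the action have no first variation in the vacuum. Their linearized field equations therefore form a linear multiplet for each vector multiplet, together with a supercurrent. Evaluate these on a linearized two-derivative solution, where the only non-zero scalars are the $\phi^i_\pm$, with $(\nabla^2+2)\phi_\pm^i=0$. By covariance, the lowest component of each linear multiplet is $(k^+_i\phi^i_++k_i^-\phi^i_-)\,m$ for some constants $k^\pm_i$. Its supersymmetry variation has an $SU(2)$ spin $\frac32$ part, which a linear multiplet forbids, unless $k^\pm_i=0$.

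With these equations satisfied the supercurrent is conserved, meaning that it is annihilated by the $SU(2)$ triplet of second superspace derivatives of either chirality. Its lowest component has the form $l_i^+X_-X^i_++l_i^-X_+X^i_-$. Since $Y^i=0$ on the solution, conservation gives $l^\pm_i\,Y\phi^i_\pm=0$, so $l_i^\pm=0$. All other components are supersymmetry variations of these, and vanish too.

\end{document}
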